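\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\race}{\mathrm{race}}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\eps}{\varepsilon}

\title{Minwise Hashing Without Reading the Set:\\ Tight Bounds for Sorted Arrays and Autoregressive Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Densification and its successors compute $k$ minwise hashes of a $d$-element set in about $d+k$ operations, so the remaining cost is that of reading the set. We show that this cost can be avoided. If the set is stored as a sorted array over a universe of size $D$, a hash whose collision probability is within $\eps$ of the Jaccard similarity can be computed in expected time $\exp(O(\eps^{-1}(\log\log D)^{3/2}))$. The bound does not depend on $d$ and needs no preprocessing. It is also tight: for every small fixed $\eps$, every such hash requires $\exp(\Omega((\log\log D)^{3/2}))$ probes. For $\eps=0$, a constant fraction of a sparse array must be read. The same methods determine the cost of correlated sampling from autoregressive models. For sequences of length $n$, coming within a small constant of the optimal agreement guarantee takes $\exp(\Theta(\log^{3/2}n))$ next-symbol queries.
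\end{abstract}

\section{Introduction and Motivation}

Minwise hashing \cite{broder} maps a set to its first element in a shared random order of the universe. Any two nonempty sets then satisfy
\begin{equation}\label{eq:lsh}
\Pr\big(h(S_1)=h(S_2)\big)=R(S_1,S_2):=\frac{|S_1\cap S_2|}{|S_1\cup S_2|}.
\end{equation}
This \emph{LSH property} is what makes the hash useful for indexing, duplicate detection and learning. The sets can be enormous, especially when their elements are combinations of simpler features.

\medskip\noindent{\bf Reading the Set is the Remaining Cost:} The direct computation of $k$ hashes of a $d$-element set takes $O(dk)$ time. One permutation hashing \cite{oph} with densification \cite{sl14} reduced this to $O(d+k)$. Shrivastava \cite{source}, whose paper is our starting point, brought the variance of densification close to that of independent hashes. Dahlgaard, Knudsen and Thorup \cite{dkt} obtained Chernoff bounds in time $O(d+k\log k)$; see also \cite{ertl}.

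All these methods touch every element, as they must when the input is an unordered list. But sparse vectors and posting lists are normally stored with their indices \emph{sorted}. We ask how much of a sorted array a hash function has to read.

\medskip\noindent{\bf Known Shortcuts Need Special Sets:} Shared rejection sampling \cite{kt,sh16} uses about $D/d$ membership tests, where $D$ is the size of the universe, so it is fast only on dense sets. Consistent samplers that avoid enumeration are known for the fixed-size subsets of a set \cite{kp} and for rectangles and polygons \cite{gp}. For arbitrary sorted arrays we know of no earlier bound better than roughly $\min(d,D/d)$, which can be $\sqrt D$.

\medskip\noindent{\bf The Same Question for Sequence Models:} In \emph{correlated sampling}, two parties with a common seed sample from distributions $P$ and $Q$ and try to obtain the same outcome. Weighted minwise hashing succeeds with probability at least $(1-\delta)/(1+\delta)$ at total variation distance $\delta$, which is optimal in the worst case \cite{bav}. It has been applied to language models one token at a time \cite{dms}. That gives no comparable guarantee for the whole sequence, while applying it directly to whole sequences takes exponential time. A sorted array is itself a sequence model, because binary search gives the law of the next bit of a random element. We therefore treat the two questions together.

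\medskip\noindent{\bf Our Contributions:}
\begin{enumerate}
\item Any hash satisfying \eqref{eq:lsh} exactly reads $\Omega(\min(d,D/d))$ entries (Theorem~\ref{thm:exact}).
\item If an additive error $\eps$ is allowed, time $\exp(O(\eps^{-1}(\log\log D)^{3/2}))$ suffices for every set. For small fixed $\eps$ this is optimal up to the constant in the exponent, among all hash functions with any range (Theorem~\ref{thm:array}). In particular, $\mathrm{polylog}(D)$ probes do not suffice.
\item For autoregressive models of length $n$, we sample exactly and match the agreement probability of weighted minwise hashing to within $\eps$, using $\exp(O(\eps^{-1}\log^{3/2}n))$ queries. The exponent is again tight in $n$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\item Approximate counting yields minwise hashing in quasi-polynomial time, for example on the solution sets of DNF formulas (Corollary~\ref{cor:count}).
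\end{enumerate}

\noindent{\bf Borrowed Ideas:} A shared branching process over prefixes appears in Chosen Path \cite{cp}, and subsampling followed by minwise hashing in \cite{gp}. Our dyadic bookkeeping is the binary tree mechanism of private continual counting \cite{dnpr,css}. The $\log^{3/2}n$ error of that mechanism was recently proved optimal \cite{bdl,hl}. Our lower bound accumulates error across scales in the same spirit, but does not use those theorems. Smooth rounding with quadratic loss comes from work on parallel repetition and foams \cite{raz,korw}. Forcing one path to survive, to obtain an exact marginal, comes from conditional particle filters \cite{adh}.

\section{Notations and Concepts}

A hashing scheme is a function of its input and a random seed, and all inputs are hashed with the same seed. It is an \emph{$\eps$-LSH} on $[D]=\{1,\dots,D\}$ if
\[
\big|\Pr(h(S_1)=h(S_2))-R(S_1,S_2)\big|\le\eps
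\]
for all nonempty $S_1,S_2\subseteq[D]$. An algorithm is told $d=|S|$, and one \emph{probe} returns the $j$th smallest element of $S$, for a $j$ of its choice. Cost is averaged over the seed and maximized over inputs.

For a distribution $P$ on $\Sigma^n$, with $\Sigma$ finite, $P(v)$ is the probability of the prefix $v$. One \emph{query} at $v$ returns the law $P(\cdot\mid v)$ of the next symbol. We write $\TV$ for total variation distance and
\[
H^2(P,Q)=1-\sum_y\sqrt{P(y)Q(y)}=\frac12\sum_y\Big(\sqrt{P(y)}-\sqrt{Q(y)}\Big)^2
\]
for squared Hellinger distance. Recall that $\TV\le\sqrt2\,H$.

Our running times treat fully random hash values and real arithmetic as unit-cost operations. Our lower bounds count only probes or queries.

\section{Background: Hashing a Distribution}

\subsection{The Exponential Race}

Let $E_y$ be shared independent exponential variables of mean one. For a nonzero weight vector $w\ge0$, let $\race(w)$ be the $y$ minimizing $E_y/w(y)$. Its law is proportional to $w$. It is known \cite{mj,dms} that $\race(w)=\race(w')$ with probability
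\begin{equation}\label{eq:R}
R(w,w'):=\sum_{y:\,w(y)w'(y)>0}\Big(\sum_{z}\max\Big\{\frac{w(z)}{w(y)},\frac{w'(z)}{w'(y)}\Big\}\Big)^{-1}.
\end{equation}
For uniform distributions on two sets, this is their Jaccard similarity. Replacing both denominators by $\min\{w(y),w'(y)\}$ gives
\begin{equation}\label{eq:lip}
R(w,w')\ge\frac{\sum_y\min\{w(y),w'(y)\}}{\sum_y\max\{w(y),w'(y)\}}\ge1-\frac{\|w-w'\|_1}{\|w\|_1}.
\end{equation}
For distributions, the middle expression equals $(1-\TV)/(1+\TV)$.

\subsection{Sorted Arrays as Sequence Models}

Write the elements of $[D]$ with $n=\lceil\log_2D\rceil$ bits. The elements of $S$ with a given prefix are contiguous in the array. Hence $O(n)$ probes answer one query to the uniform distribution on $S$.

\section{Issues with the Existing Approaches}

Exactness forces a hash to read the input.

\begin{theorem}\label{thm:exact}
Let $h$ satisfy \eqref{eq:lsh} on $[D]$, and let $b=\lfloor D/d\rfloor\ge2$. On some set of size $d$, computing $h$ takes at least $d(b-1)/(d+b-1)$ expected probes. This is at least $d/2$ when $D\ge d^2+d$.
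\end{theorem}

The obvious approximate method draws one symbol at a time, with a fresh shared uniform variable for each. It fails badly. Let $P$ consist of $n$ fair bits, and $Q$ of independent bits with mean $\frac12+\delta/\sqrt n$. Then $\TV(P,Q)=O(\delta)$, but the two outputs agree with probability only $(1-\delta/\sqrt n)^n\le e^{-\delta\sqrt n}$.

\section{Hashing by Tagged Search}

\subsection{Intuition: A Shared Sparse Subtree}

Suppose everyone knew $P(v)$ up to a modest factor. We could then fix a shared random subtree that contains each prefix $v$ with probability about $KP(v)$. For a suitable $K$ it would be small enough to explore, and large enough that a race among its leaves resembles the full race. The difficulty is that the subtree must be the same for all inputs, whereas $P(v)$ depends on the input.

\subsection{Simple Rounding Does Not Help}

We can attach to each prefix a randomly rounded value of $\ln P(v)$, and let the subtree depend on these \emph{tags}. Similar inputs then need similar tag distributions. If we round all $n$ values separately, a small difference between two inputs is exposed $n$ times. If we round the $n$ increments instead, the rounding errors add up to order $\sqrt n$, and the size of the search is exponential in that error.

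\subsection{The Fix: Tags on Dyadic Blocks}

Pad the sequences so that $n=2^m$, and fix $A>0$ and $K\ge2n$. Each of the $2n-1$ dyadic blocks $I\subseteq[n]$ receives an integer tag $b_I$. The \emph{transcript} of $I$ is its \emph{content} followed by $b_I$. The content of $\{i\}$ is the data symbol $y_i$. The content of a longer block is the transcript of its left half followed by that of its right half.

Define a distribution $\tP$ on transcripts of $[n]$ by generating symbols from left to right:
\begin{itemize}
\item Draw $y_i$ from $P(\cdot\mid y_1\cdots y_{i-1})$.
\item When the content of $I$ is complete, let $\lambda_I$ be the logarithm of its conditional probability given everything before it. This includes the probabilities of the tags inside it. Choose $b_I=b$ with probability $\varphi(\lambda_I/A-b)$, where
\[
\varphi(x)=\cos^2(\pi x/2)\ \text{ for }|x|\le1,\qquad\varphi(x)=0\ \text{ otherwise}.
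\]
\end{itemize}
At most two values of a tag are possible, and their probabilities sum to one. The data part of a transcript has law $P$.

Transcripts are the leaves of a tree of depth $2n-1$, whose nodes are the empty prefix and the prefixes ending in a tag. A nonempty node $v$ is the concatenation of the transcripts of its maximal completed blocks $I_1,\dots,I_r$. These are the last completed block and the left siblings of that block and its ancestors. So they depend only on the depth of $v$, and $r\le m+1$. Define
\[
u(v)=\prod_{j=1}^r e^{A(b_{I_j}+1)},\qquad s(v)=\min\Big\{1,\ K\min_{v'\preceq v}u(v')\Big\},
\]
where $\preceq$ means ``is a prefix of'' and $u=1$ at the root. Neither function depends on $P$.

The seed supplies a uniform $U_v\in[0,1]$ for every node, the exponentials $E_y$, and the coins for line 1 of Algorithm~\ref{alg}. All are independent.

\begin{algorithm}[ht]
\caption{Tagged search}\label{alg}
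\begin{algorithmic}[1]
\STATE Draw a transcript $\omega^*$ from $\tP$.
\STATE Keep the root and explore downward. Keep a child $v$ of a kept node $v^-$ if $\tP(v)>0$ and either $v\preceq\omega^*$ or $U_v\le s(v)/s(v^-)$.
\STATE Let $w_P(y)$ be the sum of $\tP(\omega)/s(\omega)$ over the kept leaves $\omega$ with data part $y$.
\STATE Return $h(P)=\race(w_P)$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis and Optimality}

\begin{theorem}\label{thm:upper}
Let $\gamma=(1+\pi^2/A^2)^{m+1}-1$. For all distributions $P,Q$ on $\Sigma^n$:
\begin{enumerate}
\item[(a)] $h(P)$ has law exactly $P$.
\item[(b)] The expected number of kept nodes, and hence of queries, is at most $4nK(2e^{2A})^{m+1}$.
\item[(c)] $\big|\Pr(h(P)=h(Q))-R(P,Q)\big|\le6\sqrt\gamma\,H(P,Q)+22\sqrt{2n/K}$.
\end{enumerate}
In particular, for $n\ge2$ and $0<\eps\le1$, error $\eps$ is attained with $\exp(O(\eps^{-1}\log^{3/2}n))$ expected queries.
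\end{theorem}

The exponent comes from adding $m+1$ rounding errors, each of width $A\approx\sqrt m/\eps$. No algorithm avoids it, even under a much weaker requirement.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for every fixed $\delta\in(0,1]$ and all large $n$. Suppose a scheme for distributions on $\{0,1\}^n$ has output law within total variation $0.01$ of its input, and satisfies $\Pr(h(P)\ne h(Q))\le0.01$ whenever $\TV(P,Q)\le\delta$. Then it makes at least $\exp(c\,\delta\log^{3/2}n)$ expected queries on some input.
\end{theorem}

For arrays we do not even assume that the hash value is an element of the set.

\begin{theorem}\label{thm:array}
For every $\eps\in(0,1]$ there is an $\eps$-LSH on $[D]$ computable from a sorted array in expected time $\exp(O(\eps^{-1}(\log\log D)^{3/2}))$. Conversely, there is an absolute constant $\eps_0>0$ such that every $\eps_0$-LSH on $[D]$ requires $\exp(\Omega((\log\log D)^{3/2}))$ expected probes.
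\end{theorem}

\subsection{Running Time}

A kept node has at most $2|\Sigma|$ children of positive probability. All the $\lambda_I$ can be read off from the values of $\tP$ along the current path. The running time is therefore $\mathrm{poly}(n,|\Sigma|)$ times the bound in Theorem~\ref{thm:upper}(b).

Independent seeds give $k$ independent hashes at $k$ times the cost. The fraction of them that collide estimates $R$ with mean squared error at most $\eps^2+1/(4k)$. For fixed $\eps$ and $D=\mathrm{poly}(d)$, the total time is $k\cdot d^{o(1)}$.

A constant $A$ gives polynomial time with a weaker guarantee. Indeed $\sqrt\gamma\le(2n)^{8/A^2}$ and $1-R\le2\sqrt2H$. So for every fixed $c>0$, $\mathrm{poly}(n/\eta)$ queries give disagreement probability $O(n^c)H(P,Q)+\eta$.

The set need not be stored at all. Approximate counting is classically enough for approximate sampling \cite{jvv}, and it is also enough for hashing.

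\begin{corollary}\label{cor:count}
Consider nonempty sets $S\subseteq\{0,1\}^n$ with descriptions of size $L$. Suppose the number of members with a given prefix has a fully polynomial randomized approximation scheme. Then these sets have an $\eps$-LSH computable in expected time $\mathrm{poly}(L)\exp(O(\eps^{-1}\log^{3/2}n))$.
\end{corollary}

Examples include the satisfying assignments of a DNF formula \cite{klm} and the perfect matchings of a bipartite graph \cite{jsv}.

\section{Discussion}

Our results are asymptotic. The constants are large, we have run no experiments, and we do not claim a practical advantage over densification. The bounds match for fixed small error. The correct dependence on $\eps$ remains open.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:exact}}

For $V=S_1\cup S_2$,
\[
\mathbf 1[h(S_1)\ne h(S_2)]\le\mathbf 1[h(S_1)\ne h(V)]+\mathbf 1[h(S_2)\ne h(V)].
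\]
By \eqref{eq:lsh}, both sides have expectation $|S_1\triangle S_2|/|V|$, so they are equal almost surely. Thus, almost surely, two sets with the same hash share it with their union.

Take $d$ disjoint intervals $B_1<\dots<B_d$ of length $b$, and let $S$ contain one element of each. Suppose the run on $S$ does not probe position $i$. Replacing that entry by any other element of $B_i$ leaves the run unchanged. Taking unions gives $h(S)=h(S\cup B_i)$, an event of probability $d/(d+b-1)$. So every position is probed with probability at least $(b-1)/(d+b-1)$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{lemma}\label{lem:env}
Every node satisfies $\tP(v)\le u(v)$. At each depth,
\[
\sum_{v:\,\tP(v)>0}u(v)\le(2e^{2A})^{m+1}.
\]
\end{lemma}
\begin{proof}
Let $\tP(v)>0$, and let $\varphi_j$ be the conditional probability of the tag of $I_j$. Then $\tP(v)=\prod_je^{\lambda_{I_j}}\varphi_j$ and $|\lambda_{I_j}-Ab_{I_j}|\le A$. Therefore
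\[
\tP(v)\le u(v)\le e^{2Ar}\,\tP(v)\Big/\prod_j\varphi_j.
\]
Sum $\tP(v)/\prod_j\varphi_j$ over the symbols of $v$, from right to left. Each of these $r$ tags contributes at most $2$, its number of possible values. Every other symbol contributes $1$.
\end{proof}

\begin{lemma}\label{lem:hell}
$H^2(\tP,\tQ)\le(1+\gamma)H^2(P,Q)$.
\end{lemma}
\begin{proof}
Here we consider all prefixes of transcripts, one symbol at a time. Let $\beta(v)=\sqrt{\tP(v)\tQ(v)}$. The \emph{loss} of a run of consecutive positions is $\sum\beta(v)$ over prefixes ending just before the run, minus the same sum over prefixes ending at its last position. Equivalently, it is
\[
\sum_{v:\,\beta(v)>0}\beta(v)\,H^2(p_v,q_v),
\]
where $v$ ends just before the run and $p_v,q_v$ are the two conditional laws of the run. Losses are additive, and the total loss is $H^2(\tP,\tQ)$.

The law of $y_i$ depends only on the earlier data $y_{<i}$. By Cauchy--Schwarz, the sum of $\beta(v)$ over the prefixes before $y_i$ with given data $y_{<i}$ is at most $\sqrt{P(y_{<i})Q(y_{<i})}$. So the loss at $y_i$ is at most the corresponding loss for the untagged pair $P,Q$. The data positions therefore lose at most $H^2(P,Q)$ in total.

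The curve $x\mapsto(\sqrt{\varphi(x-b)})_{b\in\mathbb Z}$ in $\ell_2$ is continuous and piecewise smooth, with speed $\pi/2$. Hence the tag laws for $\lambda$ and $\lambda'$ have squared Hellinger distance at most $\pi^2(\lambda-\lambda')^2/(8A^2)$. Also, for $p,q>0$,
\[
(\sqrt p-\sqrt q)^2=4\sqrt{pq}\,\sinh^2\!\Big(\frac14\ln\frac pq\Big)\ge\frac14\sqrt{pq}\,\ln^2\frac pq.
\]
Let $p_v,q_v$ be the conditional laws of the content $c$ of a block. The loss at its tag is at most
\[
\frac{\pi^2}{8A^2}\sum_v\beta(v)\sum_c\sqrt{p_v(c)q_v(c)}\,\ln^2\frac{p_v(c)}{q_v(c)}
\le\frac{\pi^2}{A^2}\sum_v\beta(v)H^2(p_v,q_v),
\]
where terms of zero weight are omitted. So the transcript of a block loses at most $1+\pi^2/A^2$ times as much as its content. Apply this at each of the $m+1$ block sizes.
\end{proof}

Call a node \emph{open} if every test $U_v\le s(v)/s(v^-)$ on its path succeeds. This event has probability $s(v)$ and does not involve the input. For a leaf $\omega$, put $X_\omega=\mathbf 1[\omega\text{ is open}]/s(\omega)$. Writing $\wedge$ for the last common ancestor, we have
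\[
\E X_\omega=1,\qquad\E X_\omega X_{\omega'}=1/s(\omega\wedge\omega').
\]
Since $\tP$ decreases along paths, Lemma~\ref{lem:env} gives $s(v)\ge\min\{1,K\tP(v)\}$. Hence
\begin{equation}\label{eq:node}
\tP(v)\big(1/s(v)-1\big)\le1/K.
\end{equation}
Set $\sigma=\sqrt{2n/K}\le1$. Grouping pairs of leaves by their last common ancestor, and summing over the $2n$ depths, gives
\begin{equation}\label{eq:var}
\sum_{\omega,\omega'}\tP(\omega)\tP(\omega')\Big(\frac1{s(\omega\wedge\omega')}-1\Big)
\le\sum_v\tP(v)^2\Big(\frac1{s(v)}-1\Big)\le\sigma^2.
\end{equation}
All the covariances are nonnegative. So $\sum_\omega f(\omega)X_\omega$ has variance at most $\sigma^2$ whenever $|f|\le\tP$.

\medskip\noindent{\bf Part (a).} Restrict to the finite tree on which $\tP>0$. Given $\omega^*=\omega$, the kept tree is distributed as the open tree conditioned on containing $\omega$. Thus, for each subtree $O$,
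\[
\Pr(\omega^*=\omega,\ \text{kept tree}=O)=\Pr(\text{open tree}=O)\,\mathbf 1[\omega\in O]\,\frac{\tP(\omega)}{s(\omega)}.
\]
Given the kept tree, the data part of $\omega^*$ therefore has law proportional to $w_P$. So does the output. Hence the output has the same law as the data part of $\omega^*$, namely $P$.

\medskip\noindent{\bf Part (b).} By \eqref{eq:node}, a node with $\tP(v)>0$ is kept with probability
\[
s(v)\,\E\frac1{s(v\wedge\omega^*)}
\le s(v)\Big(1+\sum_{v'\preceq v}\tP(v')\Big(\frac1{s(v')}-1\Big)\Big)\le2s(v)\le2Ku(v).
\]
Sum over the $2n$ depths using Lemma~\ref{lem:env}.

\medskip\noindent{\bf Part (c).} Let $\kappa_P(\cdot\mid y)$ and $\kappa_Q(\cdot\mid y)$ be the conditional laws of the transcript given its data part. For $y$ in either support, let $\kappa=\kappa_P$ if $P(y)\ge Q(y)$, and $\kappa=\kappa_Q$ otherwise. Put
\[
\rho(y)=\sum_\omega\kappa(\omega\mid y)X_\omega.
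\]
We compare the two outputs with $\race(P\rho)$ and $\race(Q\rho)$. A race on the zero vector is counted as agreeing with nothing. Splitting the strings by the choice of $\kappa$, and using \eqref{eq:var} for $\tP$ and for $\tQ$, gives
\begin{equation}\label{eq:dev}
\E\Big|\sum_yf(y)(\rho(y)-1)\Big|\le2\sigma\qquad\text{whenever }|f|\le\max\{P,Q\}.
\end{equation}

\emph{The common factor $\rho$ barely changes $R$.} For $z\in[0,1]$, let
\[
F_\rho(z)=\sum_y\rho(y)\max\{zP(y),(1-z)Q(y)\}.
\]
Define $F_1$ in the same way with $\rho\equiv1$, so that $F_1\ge1/2$. The bound \eqref{eq:dev} applies to $F_\rho(0)-F_1(0)$, and to $F_\rho'(z)-F_1'(z)$ for almost every $z$. Integrating gives $\E\sup_z|F_\rho-F_1|\le4\sigma$.

For $P(y)Q(y)>0$, put $z_y=Q(y)/(P(y)+Q(y))$ and $c_y=P(y)z_y$. Formula \eqref{eq:R} becomes
\[
R(P\rho,Q\rho)=\sum_{y:\,\rho(y)>0}\frac{\rho(y)c_y}{F_\rho(z_y)},\qquad
R(P,Q)=\sum_y\frac{c_y}{F_1(z_y)}.
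\]
Let $R'=\sum_y\rho(y)c_y/F_1(z_y)$. Since $2c_y\le\max\{P(y),Q(y)\}$, \eqref{eq:dev} gives $\E|R'-R(P,Q)|\le2\sigma$. Since $R(P\rho,Q\rho)\le1$, we also have $|R'-R(P\rho,Q\rho)|\le2\sup_z|F_\rho-F_1|$. Therefore
\begin{equation}\label{eq:ideal}
\E\,|R(P\rho,Q\rho)-R(P,Q)|\le10\sigma.
\end{equation}

\emph{The actual weights are close to $P\rho$ and $Q\rho$.} Without the forced path, $w_P(y)$ would equal $P(y)\sum_\omega\kappa_P(\omega\mid y)X_\omega$. Forcing the path only adds weight, and the expected total added is the left side of \eqref{eq:var}. Hence
\[
\E\|w_P-P\rho\|_1+\E\|w_Q-Q\rho\|_1\le2\sigma^2+\Delta,
\]
where, summing over the common support,
\begin{align*}
\Delta&=\sum_y\min\{P(y),Q(y)\}\,\|\kappa_P(\cdot\mid y)-\kappa_Q(\cdot\mid y)\|_1\\
&\le2\sqrt2\,\Big(\sum_y\sqrt{P(y)Q(y)}\;H^2\big(\kappa_P(\cdot\mid y),\kappa_Q(\cdot\mid y)\big)\Big)^{1/2}\\
&=2\sqrt2\,\big(H^2(\tP,\tQ)-H^2(P,Q)\big)^{1/2}\le2\sqrt{2\gamma}\,H(P,Q).
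\end{align*}
The first inequality uses $\TV\le\sqrt2H$ and Cauchy--Schwarz, and the second is Lemma~\ref{lem:hell}.

By \eqref{eq:dev}, $\Pr(\|P\rho\|_1<1/2)\le4\sigma$. So \eqref{eq:lip} gives
\[
\Pr\big(h(P)\ne\race(P\rho)\big)\le4\sigma+2\,\E\|w_P-P\rho\|_1,
\]
and likewise for $Q$. Together with \eqref{eq:ideal}, the total error is at most $18\sigma+4\sigma^2+2\Delta$. This proves (c).

For the final claim, take $A=60\sqrt{m+1}/\eps$ and $K=2n(44/\eps)^2$. Then $\gamma\le2\pi^2\eps^2/3600$, so each term in (c) is at most $\eps/2$. The bound in (b) is $\exp(O(m^{3/2}/\eps))$. \qed

\subsection{The Hard Distribution}

In the lower bounds we take $n=16^m$, and $o(1)$ refers to $m\to\infty$. Put an independent standard Gaussian $g_v$ on the edge into each nonroot node $v$ of the binary tree of depth $n$. Define
\[
P_g(b\mid v)=\frac{e^{g_{vb}}}{e^{g_{v0}}+e^{g_{v1}}}.
\]
If $g$ is random and $y$ is drawn from $P_g$, the values $x_1,\dots,x_n$ along the path to $y$ are independent, identically distributed and sub-Gaussian. Their mean is
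\[
\mu=\E\Big[\frac{g_0-g_1}2\tanh\frac{g_0-g_1}2\Big]>0.
\]
Call a leaf \emph{regular} if its path satisfies $|\sum_{i\in W}(x_i-\mu)|\le\sqrt{|W|}\ln n$ for every interval $W\subseteq[n]$. By the sub-Gaussian tail bound and a union bound,
\begin{equation}\label{eq:reg}
\E\,P_g(\text{irregular leaves})=o(1).
\end{equation}

Fix $\alpha\in(0,1]$ and put $\tau=\alpha/n$. Let $g'=e^{-\tau}g+\sqrt{1-e^{-2\tau}}\,g''$, where $g''$ is an independent copy of $g$. Two Bernoulli laws whose log-odds differ by $z$ have relative entropy at most $z^2/8$. So the expected relative entropy at each node is at most $\tau/2$, and it is independent of the edges above that node. The chain rule and Pinsker's inequality give
\begin{equation}\label{eq:tv}
\E\,\TV(P_g,P_{g'})\le\sqrt\alpha/2.
\end{equation}

An \emph{exploration} with seed $r$ visits nodes adaptively, each nonroot node only after its parent. Visiting an internal node $v$ reveals $g_{v0}$ and $g_{v1}$.

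\begin{proposition}\label{prop}
Suppose an exploration visits $T$ nodes in expectation over $(r,g)$. Let $Y(r,g)$ be any measurable choice of a visited leaf, not necessarily computable from the revealed values. If
\[
\Pr\big(Y(r,g)\text{ is irregular}\big)+\Pr\big(Y(r,g)\ne Y(r,g')\big)\le0.04,
\]
and $m$ is large enough in terms of $\alpha$, then
\[
\ln T\ge\frac m{100}\Big(\frac{\mu\sqrt{\alpha m}}8-1\Big).
\]
\end{proposition}

\begin{proof}
Let $M$ be the law of the triple $(y,r,g)$ with $y=Y(r,g)$. We define a process along the output path whose average magnitude is at most $\ln T$, and show that it fluctuates by order $\sqrt m$ at a typical one of $m$ scales.

\medskip\emph{Step 1: few visits limit the fluctuations.} For a node $v$, let $\zeta_v$ consist of $r$ and all edge values except those below $v$. Put
\[
q(v,\zeta_v)=\Pr(v\preceq Y\mid\zeta_v).
\]
For a triple $(y,r,g)$, let $q_t$ be this quantity at $v=y_1\cdots y_t$. It is positive $M$-almost surely.

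Whether $v$ is visited is determined by $\zeta_v$, and $q(v,\zeta_v)=0$ if it is not. Hence
\[
\E_M[1/q_t]=\sum_{|v|=t}\Pr\big(q(v,\zeta_v)>0\big)\le T.
\]
By Jensen's inequality, $\E_M[-\ln q_t]\le\ln T$.

Divide $[n]$ recursively into quarters. The blocks at level $j\in\{0,\dots,m\}$ have length $n/4^j\ge\sqrt n$. Let $\Phi_I=\max_{t\in I}\ln q_t$. For a block $I$ at a level $j<m$, with quarters $I_1,\dots,I_4$, let $Z_I=\Phi_{I_3}-\Phi_{I_1}$. One of these two quarters lies at least $|Z_I|$ below the maximum, so
\[
\Phi_I\ge\frac14\sum_{i=1}^4\Phi_{I_i}+\frac14|Z_I|.
\]
Choose $I$ at random by taking a uniform level in $\{0,\dots,m-1\}$ and a uniform block at that level. A given block has probability $p_I=|I|/(nm)$. Averaging the last inequality within levels and summing over levels gives
\[
0\ge\Phi_{[n]}\ge\frac1n\sum_{t=1}^n\ln q_t+\frac m4\,\E_I|Z_I|.
\]
Consequently
\begin{equation}\label{eq:budget}
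\ln T\ge\frac m4\,\E_I\,\E_M|Z_I|.
\end{equation}

\emph{Step 2: the output survives large local shifts.} Let
\[
\theta_I=\frac{\mathbf 1_{I_2}-\mathbf 1_{I_4}}{|I_2|},\qquad\Theta_I(t)=\sum_{i\le t}\theta_I(i).
\]
Then $\Theta_I$ equals $0$ on $I_1$, equals $1$ on $I_3$, and vanishes at $0$ and $n$. Also $\|\theta_I\|^2=8/|I|$. The vectors $\theta_I$ are orthogonal, because each has sum zero and is constant on every smaller block.

For $a\in\mathbb R$, let $\Gamma=\Gamma_{I,a}$ be the bijection on triples that adds $a\theta_I$ to the edge values along the path to $y$. Let $G=G_{I,a}$ be the set of triples in which $y$ is regular and $Y$ equals $y$ both before and after this shift.

Fix $r$ and $y$, and let $f(g)=\mathbf 1[Y(r,g)=y]$. Place the unit vectors $\psi_I=\theta_I/\|\theta_I\|$ along the path to $y$, and extend them to an orthonormal basis of the space of edge values. Expanding $f$ in Hermite polynomials in this basis \cite[Chapter 11]{od} gives
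\[
\E f(g)f(g')=\sum_{\mathbf j}\hat f(\mathbf j)^2e^{-\tau|\mathbf j|}.
\]
Now apply the same kind of noise only in direction $\psi_I$, with parameter $\tau_I=\tau/p_I=\alpha m/|I|$. The multiplier becomes $e^{-\tau_Ij_I}$, where $j_I$ is the degree in that direction. By convexity,
\[
\sum_Ip_Ie^{-\tau_Ij_I}\ge\exp\Big(-\tau\sum_Ij_I\Big)\ge e^{-\tau|\mathbf j|}.
\]
Sum over $y$ and average over $r$. It follows that, for a triple drawn from $M$ and a random $I$, this one-directional noise preserves the output with probability at least $\Pr(Y(r,g)=Y(r,g'))$.

Given the triple, the displacement along $\psi_I$ is Gaussian with mean $(e^{-\tau_I}-1)\langle\psi_I,x\rangle$ and variance $1-e^{-2\tau_I}$. On a regular path, $|\langle\psi_I,x\rangle|\le\sqrt2\ln n$. Replacing the mean by zero then changes the law by $O(\sqrt{\tau_I}\ln n)=o(1)$ in total variation. The resulting displacement is $a\theta_I$, where $a$ is independent of the triple and, given $I$, is a centered Gaussian of variance
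\[
\frac{|I|}8\big(1-e^{-2\tau_I}\big)=(1+o(1))\nu^2,\qquad\nu:=\frac{\sqrt{\alpha m}}2.
\]
Thus $\E_{I,a}M(G_{I,a})\ge0.96-o(1)$.

Call $(I,a)$ \emph{good} if $M(G_{I,a})\ge0.9$ and $\nu/2\le|a|\le\ln n$. The first condition fails with probability at most $0.4+o(1)$, by Markov's inequality. The second fails with probability at most $0.39+o(1)$. So $(I,a)$ is good with probability at least $1/5$.

\medskip\emph{Step 3: a good shift moves $\ln q_t$ by about $a\mu\Theta_I(t)$.} Fix a good pair. On a regular path, shifting only the coordinates after $t$ changes the logarithm of their Gaussian density by
\begin{equation}\label{eq:dens}
-a\sum_{i>t}\theta_I(i)x_i-\frac{a^2}2\sum_{i>t}\theta_I(i)^2=a\mu\Theta_I(t)+O(n^{-1/4}\ln^2n).
\end{equation}
Here we used $\sum_{i>t}\theta_I(i)=-\Theta_I(t)$, regularity on two intervals, and $|I_2|\ge\sqrt n$. At $t=0$, this shows that
\begin{equation}\label{eq:pres}
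M(\Gamma F)=e^{o(1)}M(F)\qquad\text{for every measurable }F\subseteq G.
\end{equation}

Define
\begin{align*}
e(v,\zeta_v)&=\Pr\big(v\preceq Y,\ (Y,r,g)\in G\mid\zeta_v\big),\\
e'(v,\zeta_v)&=\Pr\big(v\preceq Y,\ (Y,r,g)\in\Gamma G\mid\zeta_v\big),
\end{align*}
and let $e_t,e'_t$ be their values along the path, as for $q_t$. For all leaves below $v$, the map $\Gamma$ changes $\zeta_v$ in the same way. Write $e'$ as a sum over these leaves, and in each term translate the path variables below $v$. By \eqref{eq:dens},
\begin{equation}\label{eq:move}
e'_t\circ\Gamma=e_t\,\exp\big(a\mu\Theta_I(t)+o(1)\big),
\end{equation}
uniformly in $t$ and in the triple.

The pairs $(y_1\cdots y_t,\ \zeta_{y_1\cdots y_t})$ generate an increasing filtration $\mathcal F_t$, and $e_t/q_t=M(G\mid\mathcal F_t)$. Apply Doob's inequality to the nonnegative martingale $1-e_t/q_t$. The set $B$ where $e_t<q_t/2$ for some $t$ then has $M(B)\le0.2$. By \eqref{eq:pres}, $M(\Gamma G)\ge0.9-o(1)$. So the corresponding set $B'$ for $e'$ has $M(B')\le0.2+o(1)$.

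Using \eqref{eq:pres} again, the set $G_0=G\setminus(B\cup\Gamma^{-1}B')$ has measure at least $1/2-o(1)$. On $G_0$ we have $q_t/2\le e_t\le q_t$ for every $t$, and the same holds for $e'_t$ at the shifted triple. So \eqref{eq:move} gives, almost everywhere on $G_0$,
\[
\big|\ln(q_t\circ\Gamma)-\ln q_t-a\mu\Theta_I(t)\big|\le\ln2+o(1)\le1\qquad\text{for all }t.
\]

\emph{Step 4: conclusion.} On $G_0$, the last bound implies $|Z_I\circ\Gamma-Z_I-a\mu|\le2$. So either the triple or its image lies in $F=\{|Z_I|\ge\mu\nu/4-1\}$. By \eqref{eq:pres},
\[
\tfrac12-o(1)\le M(G_0)\le(2+o(1))M(F),
\]
and hence $M(F)\ge1/5$. Good pairs have probability at least $1/5$, so
\[
\E_I\,\E_M|Z_I|\ge\frac1{25}\Big(\frac{\mu\nu}4-1\Big).
\]
Substituting in \eqref{eq:budget} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

By padding inputs with constant symbols, we may reduce $n$ to the largest power of $16$ not exceeding it. Suppose the scheme makes at most $T_0$ expected queries. Simulate it on $P_g$ by visiting the whole path to each queried node and to the output $Y=h(P_g)$. This gives $T\le(n+1)(T_0+1)$.

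By \eqref{eq:reg}, $Y$ is irregular with probability at most $0.01+o(1)$. Take $\sqrt\alpha=\delta/50$. By \eqref{eq:tv}, $\TV(P_g,P_{g'})>\delta$ with probability at most $0.01$, so the two outputs differ with probability at most $0.02$. Proposition~\ref{prop} gives $\ln T_0\ge\Omega(\delta m^{3/2})-O(m)$. \qed

\subsection{Proof of Theorem~\ref{thm:array}}

The upper bound is Theorem~\ref{thm:upper} applied to uniform distributions, with $n=O(\log D)$ and queries answered by binary search.

For the lower bound, we first extract a stable element from an arbitrary hash. Let $\Omega$ be a finite ordered set, and let $h$ be an $\eps$-LSH on $\Omega\times\{\pm1\}$, ordered lexicographically. For $S\subseteq\Omega$ and $\ell\in\{\pm1\}^\Omega$, write $S^\ell=\{(z,\ell_z):z\in S\}$.

\begin{lemma}\label{lem:pivot}
There is an element $z(S)\in S$, determined by the seed and the nonempty set $S$, with the following properties. The implied constants are absolute.
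\begin{enumerate}
\item[(i)] $\Pr(z(S_1)\ne z(S_2))=O(1-R(S_1,S_2)+\eps)$.
\item[(ii)] Except with probability $O(\eps)$ over the seed, the computation of $h(S^\ell)$ probes the entry of $z(S)$ for at least $4/5$ of all $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat S=S\times\{\pm1\}$. Put $f_S(\ell)=1$ if $h(S^\ell)=h(\hat S)$, and $f_S(\ell)=-1$ otherwise.

Fix $\ell$. The sets $S^\ell$ and $S^{-\ell}$ are disjoint halves of $\hat S$, so each collides with $\hat S$ with probability within $\eps$ of $1/2$. Both do so with probability at most $\eps$, and therefore neither does with probability at most $3\eps$. In particular,
\begin{equation}\label{eq:odd}
\Pr\big(f_S(\ell)=f_S(-\ell)\big)\le4\eps.
\end{equation}

Suppose $\ell$ and $\ell'$ differ on a fraction $\beta<1$ of $S$. The set $V=S^\ell\cap S^{\ell'}$ collides with $\hat S$ with probability at least $(1-\beta)/2-\eps$. If it does and $f_S(\ell)=-1$, then either neither half collides with $\hat S$, or $V$ collides with the disjoint set $S^{-\ell}$. These events have total probability at most $4\eps$, and the same holds for $\ell'$. So $f_S(\ell)=f_S(\ell')=1$ with probability at least $(1-\beta)/2-9\eps$. It follows that
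\begin{equation}\label{eq:stab}
\Pr\big(f_S(\ell)\ne f_S(\ell')\big)\le\beta+20\eps,
\end{equation}
which is also true for $\beta=1$.

Let $W_j$ be the Fourier weight of $f_S$ at degree $j$. For uniform $\ell$, the probability that $f_S(\ell)=f_S(-\ell)$ is the total weight at even degrees. Hence $\E W_0\le4\eps$ by \eqref{eq:odd}. Obtain $\ell'$ by flipping each coordinate of $\ell$ independently with probability $1/4$. Then \eqref{eq:stab} gives
\[
\frac12-40\eps\le\E\sum_j2^{-j}W_j\le\E W_0+\frac14+\frac14\E W_1,
\]
so $\E(1-W_1)\le176\eps$.

The Friedgut--Kalai--Naor theorem \cite{fkn}, \cite[Section 2.5]{od} states that a function $\{\pm1\}^S\to\{\pm1\}$ differs from some signed coordinate $\pm\ell_z$ on an $O(1-W_1)$ fraction of inputs. Let $z(S)$ index a signed coordinate nearest to $f_S$, with ties broken by a fixed rule. By Markov's inequality, its distance from $f_S$ is at most $1/10$ except with probability $O(\eps)$.

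When the distance is at most $1/10$, flipping $\ell_{z(S)}$ changes $f_S$ for at least $4/5$ of all $\ell$. The flip changes just one entry of the array $S^\ell$, so that entry must be probed. This proves (ii).

Suppose the distance is at most $1/10$ for both $S_1$ and $S_2$, and $z(S_1)\ne z(S_2)$. Then $f_{S_1}$ and $f_{S_2}$ differ on at least $3/10$ of all $\ell$. On the other hand, both pairs $(S_1^\ell,S_2^\ell)$ and $(\hat S_1,\hat S_2)$ have similarity $R(S_1,S_2)$. So the expected fraction on which they differ is at most $2(1-R(S_1,S_2)+\eps)$. Markov's inequality proves (i).
\end{proof}

Let $n$ be the largest power of $16$ with $2\cdot8^n\le D$, so that $m=\Theta(\log\log D)$. Put $d=4^n$ and $\Omega=\{0,1\}^n\times[d]$, and identify $\Omega\times\{\pm1\}$ with an initial segment of $[D]$.

For a leaf $y$, let $F_-(y)$ be the $P_g$-mass of the leaves before it. Define
\[
N(y)=\big\lfloor d(F_-(y)+P_g(y))\big\rfloor-\big\lfloor dF_-(y)\big\rfloor,\qquad
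S_g=\{(y,i):1\le i\le N(y)\}.
\]
Then $|S_g|=d$ and $|N(y)-dP_g(y)|\le1$. The $j$th entry of $S_g$ is $(y,\,j-\lfloor dF_-(y)\rfloor)$, where $y$ is the leaf with $F_-(y)<j/d\le F_-(y)+P_g(y)$. An exploration finds this entry by visiting only the path to $y$.

We have $|S_g\cap S_{g'}|\ge d(1-\TV(P_g,P_{g'}))-2^n$. So \eqref{eq:tv} gives
\[
\E[1-R(S_g,S_{g'})]\le\sqrt\alpha+o(1).
\]
By Lemma~\ref{lem:pivot}(i), $z(S_g)\ne z(S_{g'})$ with probability $O(\sqrt\alpha+\eps)+o(1)$.

Let $S_g^\circ\subseteq S_g$ contain the elements whose leaf is regular. By \eqref{eq:reg}, $\E|S_g^\circ|/d=1-o(1)$. Apply Lemma~\ref{lem:pivot}(i) to $S_g$ and $S_g^\circ$ whenever the latter is nonempty. It shows that the leaf of $z(S_g)$ is irregular with probability $O(\eps)+o(1)$.

Suppose $h$ uses at most $T_0$ expected probes. Add five independent uniform labelings $\ell$ to the seed. Our exploration simulates $h(S_g^\ell)$ for each of them, and also visits the path to the leftmost leaf. Thus $T\le(n+1)(5T_0+1)$. Let $Y$ be the leaf of $z(S_g)$ if that leaf is visited, and the leftmost leaf otherwise. By Lemma~\ref{lem:pivot}(ii), the second case has probability at most $O(\eps)+5^{-5}$.

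The two probabilities in Proposition~\ref{prop} therefore sum to at most
\[
O(\sqrt\alpha+\eps)+3\cdot5^{-5}+o(1).
\]
This is below $0.04$ when $\alpha$ and $\eps=\eps_0$ are small absolute constants. Hence $\ln T_0=\Omega(m^{3/2})=\Omega((\log\log D)^{3/2})$. \qed

\subsection{Proof of Corollary~\ref{cor:count}}

Let $\eta$ be a small constant multiple of $\eps$. For each prefix, estimate its count with relative error $\eta/n$ and failure probability $\eta2^{-n}$, using a separate part of the seed. Estimates are computed only when needed. Normalize the two estimates below each node, using a fair bit if both vanish. This defines a distribution $\hat P_S$.

Except with probability $O(\eta)$, all the estimates are accurate, and then $\hat P_S$ is within $O(\eta)$ of uniform on $S$ in total variation. The quantity $1-R$ is a probability of disagreement, so it obeys the triangle inequality. By \eqref{eq:lip}, $R(\hat P_{S_1},\hat P_{S_2})$ is then within $O(\eta)$ of $R(S_1,S_2)$. Condition on the estimates and apply Theorem~\ref{thm:upper} with error $\eps/2$. \qed

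\end{document}
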